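\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,enumitem}
\usepackage{hyperref}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Cd}{\mathrm{Cd}}
\newcommand{\Good}{\mathrm{Good}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Till}{T_{\mathrm{ill}}}
\newcommand{\AAA}{\mathfrak{A}}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\ot}{ot}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{The strength of omniscience}
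\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A transitive model of $\ZFC$ is \emph{omniscient} if it can define the class of statements that hold in all of its outer models. Stanley obtained such models from stationarily many Ramsey cardinals, and Friedman and Honzik obtained one from an inaccessible cardinal. We show that a countable ordinal $\alpha$ is the height of an omniscient model if and only if $L_\alpha\models\ZFC$ and $\alpha$ is regular with respect to all functions definable over the next admissible set. This determines the exact consistency strength of omniscience. In addition, we prove that every set-generic extension of an omniscient model is omniscient. These results answer two questions of Friedman and Honzik.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the extent to which a model of set theory can describe the models that extend it. The forcing theorem allows every model to talk about its set-generic extensions, one formula at a time. A theorem of Stanley shows that certain models can do much more: they define satisfiability in \emph{arbitrary} outer models, for all formulas at once.

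We write \emph{ctm} for ``countable transitive model of $\ZFC$''. Recall that an \emph{outer model} of a ctm $M$ is a transitive model $N\supseteq M$ of $\ZFC$ with the same ordinals as $M$. Let $\Sat_\omega(M)$ be the set of first-order sentences with parameters from $M$ that hold in some outer model of $M$. Let $\Sat_\infty(M)$ be the corresponding set for the sentences of the infinitary logic $\mathcal L_{\infty,\omega}$ that are elements of $M$. Passing to negations shows that defining these sets is the same as defining the \emph{outer model theory} of $M$, the set of sentences true in all outer models.

\begin{definition}
Let $M$ be a ctm.
\begin{enumerate}
\item $M$ is \emph{omniscient} if $\Sat_\infty(M)$ is definable over $M$ without parameters.
\item $M$ is \emph{weakly omniscient} if $\Sat_\omega(M)$ is definable over $M$ with parameters.
\end{enumerate}
\end{definition}

The first notion is studied by Friedman and Honzik in \cite{FH}; its role in the Hyperuniverse Programme is discussed in \cite{ABF} and \cite{Evidence}. We include the second so that our main theorem also covers the intermediate variants, such as the satisfiability of first-order theories that belong to $M$. By Barwise's completeness theorem, $\Sat_\infty(M)$ is always definable over $\Hyp(M)$, the least admissible set with $M$ as an element. Stanley's theorem brings this definition down to $M$:

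\begin{theorem}[Stanley \cite{Stanley}, see also \cite{ABF,FH}]\label{thm:Stanley}
Let $M$ be a ctm of height $\alpha$. Assume that $\alpha$ is regular with respect to functions definable over $\Hyp(M)$, and that every club in $\alpha$ definable over $\Hyp(M)$ contains a measurable cardinal of $M$.\footnote{Stanley's argument only needs Ramsey cardinals.} Then the outer model theory of $M$ is definable over $M$.
\end{theorem}

Friedman and Honzik showed that much less is needed for the consistency of omniscience:

\begin{theorem}[Friedman--Honzik \cite{FH}]
Starting from an inaccessible cardinal $\kappa$, it is consistent that there is an omniscient model of $V=\HOD$ of size $\kappa$.\footnote{Outer models of an uncountable model are taken in an extension of the universe in which the model is countable.}
\end{theorem}

They asked for the consistency strength of the existence of an omniscient model, and whether omniscience is preserved by set forcing. We answer both questions. We begin with an easy observation that contains the germ of our lower bound.

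\begin{proposition}\label{prop:easy}
If $M$ is a weakly omniscient ctm of height $\alpha$, then the satisfaction relation of $L_\alpha$ is definable over $M$. In particular, $L_\beta\prec L_\alpha$ holds for unboundedly many $\beta<\alpha$.
\end{proposition}

\begin{proof}
All outer models of $M$ have the same constructible universe. Hence a sentence $\varphi$ with parameters from $L_\alpha$ holds in $L_\alpha$ if and only if $\varphi^L\in\Sat_\omega(M)$. The second statement follows by closing under Skolem functions in $M$.
\end{proof}

One would like to repeat this argument for the structure consisting of $L_\alpha$ and its satisfaction relation, and to continue transfinitely. We will see that it is possible to go all the way through $\Hyp(L_\alpha)$, and that the resulting restriction on $\alpha$ is the only one. Let $\alpha^\dagger$ denote the least admissible ordinal above $\alpha$, so that $\Hyp(L_\alpha)=L_{\alpha^\dagger}$.

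\begin{definition}
An ordinal $\alpha$ is \emph{$\Hyp$-inaccessible} if $L_\alpha\models\ZFC$ and every function from an ordinal below $\alpha$ into $\alpha$ that is definable with parameters over $L_{\alpha^\dagger}$ is bounded in $\alpha$.
\end{definition}

\begin{theorem}\label{thm:main}
The following statements are equivalent for every countable ordinal $\alpha$:
\begin{enumerate}
\item\label{main1} $\alpha$ is $\Hyp$-inaccessible.
\item\label{main2} There is an omniscient ctm of height $\alpha$ that satisfies $\GCH+V=\HOD$ and has the same cofinalities as $L_\alpha$.
\item\label{main3} There is a weakly omniscient ctm of height $\alpha$.
\end{enumerate}
\end{theorem}

Thus the regularity assumption of Theorem~\ref{thm:Stanley}, imposed on $L_\alpha$, is both necessary and sufficient for the existence of an omniscient model of height $\alpha$. This settles the first question.

\begin{corollary}\label{cor:strength}
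$\ZFC$ proves that there is an omniscient model if and only if there is a $\Hyp$-inaccessible ordinal. The consistency strength of this statement is strictly below that of an inaccessible cardinal, and strictly above that of a proper class of transitive models of $\ZFC$.
\end{corollary}

The second question has a positive answer.

\begin{theorem}\label{thm:forcing}
Let $M$ be a ctm and let $*\in\{\omega,\infty\}$. Assume that $\Sat_*(M)$ is definable over $M$ with parameters. Then for every set-generic extension $M[g]$ of $M$, including $M$ itself, $\Sat_*(M[g])$ is definable over $M[g]$ without parameters. In particular, omniscience is preserved by set forcing.
\end{theorem}

Section~\ref{sec:Hyp} collects the facts about $L_{\alpha^\dagger}$ that we need. In Section~\ref{sec:lower}, we show that the satisfiability of a single sentence in an outer model can express that a class relation is really ill-founded, and we deduce the lower bound. Section~\ref{sec:upper} contains the construction of omniscient models. Like the construction in \cite{FH}, it exploits the fact that larger models have fewer outer models. However, instead of iterating until the outer model theory stabilizes, we place the coding model between two extensions by the same homogeneous forcing, so that the coding has no effect on the theory being coded. Theorem~\ref{thm:forcing} is proved in Section~\ref{sec:forcing}.

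From now on, definability allows parameters unless we say otherwise. We write $(N,X)\models\ZFC$ to mean that the schemes of $\ZFC$ hold in $N$ for formulas mentioning the predicate $X$.

\section{$\Hyp$-inaccessible ordinals}\label{sec:Hyp}

Assume that $L_\alpha\models\ZFC$. A first-order formula with parameters from $L_\alpha$ and an additional unary predicate that occurs only positively defines a monotone operator $\Gamma$ on the subsets of $L_\alpha$. Its \emph{stages} are given by $I^{<\xi}=\bigcup_{\zeta<\xi}I^\zeta$ and $I^\xi=\Gamma(I^{<\xi})$, and their union $I$ is the least fixed point of $\Gamma$. For $a\in I$, let $|a|$ be the least $\xi$ with $a\in I^\xi$. A relation on $L_\alpha$ is \emph{inductive} if, up to the coding of tuples, it is a section of such a fixed point. We rely on the following classical results (see \cite{BGM}, \cite[Chapters 8 and 9]{Moschovakis} and \cite[Chapters IV--VI]{Barwise}).

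\begin{fact}\label{fact:BGM}
Let $\alpha$ be a countable ordinal with $L_\alpha\models\ZFC$.
\begin{enumerate}
\item A relation on $L_\alpha$ is $\Pi^1_1$-definable over $L_\alpha$ if and only if it is inductive, if and only if it is $\Sigma_1$-definable over $L_{\alpha^\dagger}$.
\item There is a map from a subset of $L_\alpha$ onto $L_{\alpha^\dagger}$ that is $\Sigma_1$-definable over $L_{\alpha^\dagger}$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:amenable}
If $\alpha$ is $\Hyp$-inaccessible and $X\subseteq L_\alpha$ is definable over $L_{\alpha^\dagger}$, then $(L_\alpha,X)\models\ZFC$.
\end{lemma}

\begin{proof}
Every class definable over $(L_\alpha,X)$ is definable over $L_{\alpha^\dagger}$, and every set in $L_\alpha$ is in bijection with an ordinal there. So Collection holds. For Separation, it suffices to show that if $\omega\leq\beta<\alpha$ and $Y\subseteq\beta$ is definable over $L_{\alpha^\dagger}$, then $Y\in L_\alpha$. Otherwise, $Y\in J_{\eta+1}\setminus J_\eta$ for some $\eta$ with $\alpha\leq\eta\leq\alpha^\dagger$. By the acceptability of the $J$-hierarchy \cite{Jensen}, $J_{\eta+1}$ contains a surjection from $\beta$ onto $\alpha$. This map is a subset of $J_{\alpha^\dagger}=L_{\alpha^\dagger}$ that lies in $J_{\alpha^\dagger+1}$. It is therefore definable over $L_{\alpha^\dagger}$, a contradiction.
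\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strength} from Theorem~\ref{thm:main}]
$\Hyp$-inaccessibility is absolute for transitive models of $\ZFC^-$. By collapsing a countable elementary submodel of a suitable $L_\theta$, we see that if some ordinal is $\Hyp$-inaccessible, then some countable ordinal is. This yields the equivalence.\footnote{The equivalence persists if uncountable models are allowed, since Theorem~\ref{thm:main} can be applied in an extension in which the model is countable.} If $\kappa$ is inaccessible, then it is $\Hyp$-inaccessible, so there is an omniscient ctm, and $V_\kappa$ recognizes this. Finally, by Proposition~\ref{prop:easy}, an omniscient ctm is a set model of $\ZFC$ that has a proper class of transitive models of $\ZFC$.
\end{proof}

\section{Ill-founded relations in outer models}\label{sec:lower}

We call a binary relation $R$ \emph{ill-founded} if there is a sequence $\langle b_n\mid n<\omega\rangle$ in $V$ such that $b_{n+1}\mathrel Rb_n$ holds and $b_n\mathrel Rb_{n+1}$ fails for all $n$. If $R$ is a class of a ctm $M$, then all such sequences may be cofinal in $M$, in which case no outer model contains one. We will instead code the sequence into the theory of an outer model, and then use the Reflection Theorem to compress this theory into a single sentence.

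\subsection{Coding}

We use two standard facts about class forcing over a countable transitive $(N,X)\models\ZFC$ of height $\alpha$. First, suppose that for some definable class forcing, every definable sequence of dense open classes indexed by an ordinal of $N$ has dense intersection. Then the forcing adds no sets, and $(N,X,G)\models\ZFC$ for every generic $G$ (see \cite[Chapter 2]{FSCF} and \cite{GHK}). Second, the same conclusion holds for the forcing $\mathbb U$ that consists of all ordinal-length sequences in $N$, ordered by end-extension \cite{Felgner}. It adds a surjection $U:\alpha\to N$.

The next lemma is the familiar coding into the continuum function, which goes back to McAloon \cite{McAloon}.

\begin{lemma}\label{lem:coding}
There is a parameter-free formula, defining a class $\Cd$, such that whenever $(N,X)$ is a countable transitive model of $\ZFC$, there is an outer model $N'$ of $N$ with $\Cd^{N'}=X$.
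\end{lemma}

\begin{proof}
Add a surjection $U:\alpha\to N$ with $(N,X,U)\models\ZFC$. Let $\xi\mathrel E\eta$ hold if $U(\xi)\in U(\eta)$ and $\xi$ is the least preimage of $U(\xi)$. Then $E$ is well-founded and set-like, and $U$ is determined by the recursion $U(\eta)=\{U(\xi)\mid\xi\mathrel E\eta\}$. Code $E$ and $U^{-1}[X]$ by a class $Z\subseteq\alpha$, using G\"odel pairing. Force $\GCH$ over $(N,X,U)$, and then use an Easton product to arrange that $2^{\aleph_{\xi+1}}=\aleph_{\xi+2}$ holds exactly for $\xi\in Z$. The definition of $\Cd$ describes this decoding.
\end{proof}

The following argument is Simpson's construction of pointwise definable expansions (see \cite{Simpson} and \cite{HLR}), with attention paid to the uniformity of the definitions.

\begin{lemma}\label{lem:Simpson}
There is a recursive first-order theory $\Till$ in the language with binary relation symbols $\in$, $R$ and $U$ such that:
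\begin{enumerate}
\item In every model of $\Till$, the relation $R$ is ill-founded.
\item If $N$ is a ctm of height $\alpha$ and $R$ is an ill-founded relation definable over $N$, then there is a surjection $U:\alpha\to N$ with $(N,R,U)\models\ZFC+\Till$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a recursive list $\langle(\vartheta_n,k_n)\mid n<\omega\rangle$ of all pairs of an $\in$-formula $\vartheta(x,y)$ and a natural number, with $k_n\leq n$. Given $N$ and $R$, enumerate $N$ as $\langle a_n\mid n<\omega\rangle$ in such a way that $\langle a_{2n}\mid n<\omega\rangle$ witnesses the ill-foundedness of $R$. Let $D_n$ be the dense class of all $p\in\mathbb U$ such that, in $N$, either $\vartheta_n(p,a_{k_n})$ holds or no extension $q$ of $p$ satisfies $\vartheta_n(q,a_{k_n})$. Every definable dense class is some $D_n$.

Let $p_0=\emptyset$, and let $p_{n+1}\in D_n$ extend $p_n{}^\frown\langle a_n\rangle$ in such a way that no shorter initial segment of $p_{n+1}$ has these two properties. Then $U=\bigcup_np_n$ is generic, so $(N,R,U)\models\ZFC$. If $\ell_n$ is the length of $p_n$, then $\ell_0=0$, $a_n=U(\ell_n)$, and $\ell_{n+1}$ is the least $\ell>\ell_n$ with $U\res\ell\in D_n$. Since $k_n\leq n$, this yields a recursive sequence of parameter-free formulas $\delta_n$, independent of $N$, $R$ and the enumeration, such that $\delta_n$ defines $a_n$ in $(N,U)$.

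Let $\Till$ state, for each $n$, that $\delta_n$ defines a unique element $a_n$, that $a_{2n+2}\mathrel Ra_{2n}$ holds, and that $a_{2n}\mathrel Ra_{2n+2}$ fails. Both assertions follow.
\end{proof}

\subsection{Replacing a theory by a sentence}

The next step is an analogue, for outer models, of Kleene's theorem on finite axiomatizability with additional predicates \cite{Kleene}. The distributivity argument adapts the one that Gitman and Hamkins \cite{GH} use to add a class club avoiding the regular cardinals.

Fix a recursive increasing sequence $\langle\Phi_m\mid m<\omega\rangle$ of finite sets of formulas that are closed under subformulas and exhaust the language of $\Till$. Write $\prec_m$ for elementarity with respect to $\Phi_m$. Given a class structure $\AAA=(B,\in,R,U)$ with $L\subseteq B$ and an ordinal $\gamma>0$, let $\AAA_\gamma$ be the restriction of $\AAA$ to $B\cap V_\gamma$. Define $\Good(\AAA)$ to be the class of all $\gamma>0$ such that
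\[
\ot\{0<\beta<\gamma\mid\AAA_\beta\prec_m\AAA_\gamma\}=\gamma\quad\Longrightarrow\quad\AAA_\gamma\models\Till\cap\Phi_m
\]
holds for all $m<\omega$. This class is defined from $\AAA$ by a single formula, and whether $\gamma$ belongs to it depends only on the structure $\AAA_\gamma$.

\begin{lemma}\label{lem:club}
Let $N$ be a ctm of height $\alpha$.
\begin{enumerate}
\item\label{club1} If $\AAA$ is definable over $N$ and $\Good(\AAA)$ contains a club in $\alpha$ that is definable over $N$, then $\AAA\models\Till$.
\item\label{club2} If $\AAA=(N,\in,R,U)\models\ZFC+\Till$ and $U:\alpha\to N$ is a surjection, then there is a club $C\subseteq\Good(\AAA)$ with $(N,R,U,C)\models\ZFC$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, the Reflection Theorem shows that each $C_m=\{\gamma>0\mid\AAA_\gamma\prec_m\AAA\}$ is a definable club. For $\gamma\in C_m$, we have
\[
\{0<\beta<\gamma\mid\AAA_\beta\prec_m\AAA_\gamma\}=C_m\cap\gamma.
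\]

\eqref{club1} Given $m$, we can find $\gamma\in\Good(\AAA)\cap C_m$ with $\ot(C_m\cap\gamma)=\gamma$. Then $\Till\cap\Phi_m$ holds in $\AAA_\gamma$, and hence in $\AAA$.

\eqref{club2} We first identify enough elements of $\Good(\AAA)$.

\begin{claim*}
If $\gamma\in C_m$ and $\ot(C_m\cap\gamma)<\gamma$, then $\gamma\in\Good(\AAA)$.
\end{claim*}

\begin{proof}[Proof of the Claim]
For $k\geq m$, the hypothesis of the $k$-th implication fails, because $\prec_k$ implies $\prec_m$. For $k<m$, its conclusion holds, because $\AAA_\gamma\prec_m\AAA\models\Till$.
\end{proof}

Let $\mathbb Q$ consist of the closed bounded subsets of $\Good(\AAA)$ in $N$, ordered by end-extension. Fix $q\in\mathbb Q$ and a sequence $\langle D_i\mid i<\lambda\rangle$ of dense open classes that is definable over $\AAA$, where $\lambda<\alpha$. Choose $m$ so large that the elements of $C_m$ are limit ordinals closed under addition, and that $\Phi_m$ contains the formula ``there is an extension of $x$ in $D_i$'', with $i$ and the parameter treated as variables. Choose $\rho\geq\lambda$ such that $V_\rho^N$ contains $q$ and this parameter. Let $\langle\gamma_i\mid i\leq\lambda\rangle$ enumerate the first $\lambda+1$ elements of $C_m$ above $\rho$. Since $\ot(C_m\cap\gamma_i)\leq\rho+1+i<\gamma_0$, the claim shows that every $\gamma_i$ is in $\Good(\AAA)$.

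We define conditions $q_i$ with $\max q_i=\gamma_i$, beginning with $q_0=q\cup\{\gamma_0\}$. Given $q_i$, elementarity provides an extension of $q_i$ in $D_i\cap V^N_{\gamma_{i+1}}$. Take the first one listed by $U$ and add $\gamma_{i+1}$ to it to obtain $q_{i+1}$. At a limit stage $i$, take the union and add $\gamma_i$. Then $q_\lambda$ extends $q$ and lies in every $D_i$. So $\mathbb Q$ has the distributivity property stated above. Moreover, $\Good(\AAA)$ is unbounded, so the union $C$ of a generic filter is as required.
\end{proof}

For a ctm $M$ of height $\alpha$, let $\mathcal R(M)$ be the set of all binary relations on $L_\alpha$ that are definable over some outer model of $M$.

\begin{theorem}\label{thm:detect}
For every formula $\chi(v)$ in the language with symbols $\in$ and $R$, there are $\in$-formulas $\sigma_0(v)$ and $\sigma_1(v)$ such that for every ctm $M$ of height $\alpha$ and every $a\in L_\alpha$:
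\begin{enumerate}
\item $\sigma_0(a)\in\Sat_\omega(M)$ if and only if $(L_\alpha,R)\models\chi(a)$ for some $R\in\mathcal R(M)$.
\item $\sigma_1(a)\in\Sat_\omega(M)$ if and only if $(L_\alpha,R)\models\chi(a)$ for some ill-founded $R\in\mathcal R(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma_0(v)$ state that $\Cd$ is a binary relation on $L$ with $(L,\Cd)\models\chi(v)$. The first equivalence follows from Lemma~\ref{lem:coding}.

Let $B$, $R$, $U$ and $C$ denote the classes $\{x\mid\langle n,x\rangle\in\Cd\}$ for $n=0,1,2,3$. Let $\sigma_1(v)$ state the following:
\begin{itemize}
\item $L\subseteq B$, $R\subseteq L\times L$ and $U\subseteq B\times B$.
\item $(L,R)\models\chi(v)$.
\item $C$ is a club class of ordinals contained in $\Good(B,\in,R,U)$.
\end{itemize}
If $\sigma_1(a)$ holds in an outer model of $M$, then the corresponding structure satisfies $\Till$ by Lemma~\ref{lem:club}\eqref{club1}. So $R$ is an ill-founded element of $\mathcal R(M)$.

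Conversely, let $R$ be an ill-founded relation that is definable over an outer model $N$ of $M$ and satisfies $(L_\alpha,R)\models\chi(a)$. Obtain $U$ from Lemma~\ref{lem:Simpson} and $C$ from Lemma~\ref{lem:club}\eqref{club2}. Then Lemma~\ref{lem:coding} yields an outer model of $N$ in which the four sections of $\Cd$ are $N$, $R$, $U$ and $C$. This model satisfies $\sigma_1(a)$.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{thm:inductive}
If $M$ is a weakly omniscient ctm of height $\alpha$, then every inductive relation on $L_\alpha$ is definable over $M$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be an operator as in Section~\ref{sec:Hyp}, with least fixed point $I$. Call a relation $\preceq$ a \emph{ranking} if it is a linear preorder of a set $D\subseteq L_\alpha$, with strict part $\prec$, such that
\[
\{b\mid b\preceq a\}=\Gamma(\{b\mid b\prec a\})
\]
holds for all $a\in D$. This is a first-order property of $(L_\alpha,\preceq)$. For every $\xi$, the relation $|b|\leq|a|$ on $I^\xi$ is a ranking.

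\begin{claim*}
The well-founded part of a ranking $\preceq$ of $D$ is $D\cap I$. If $a\in D\cap I$, then $\{b\mid b\preceq a\}=I^{|a|}$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Let $D_0$ be the well-founded part. An induction shows that if $a\in D_0$ has rank $\xi$, then $|a|=\xi$ and $\{b\mid b\preceq a\}=I^\xi$. In particular, $D_0\subseteq I$. It remains to show that $I\subseteq D_0$ if $D\neq D_0$. Suppose that $D\neq D_0$ and $a\in\Gamma(D_0)\setminus D_0$. By monotonicity, $a\preceq e$ holds for every $e\in D\setminus D_0$. Hence $a\in D$ and all strict predecessors of $a$ lie in $D_0$, which gives $a\in D_0$, a contradiction. So $\Gamma(D_0)\subseteq D_0$, and therefore $I\subseteq D_0$.
\end{proof}

Let $E$ be the set of pairs $(b,a)$ such that $b\preceq a$ holds for some ranking in $\mathcal R(M)$. Let $F$ be the set of all $a$ that are a greatest element of some ill-founded ranking in $\mathcal R(M)$. By Theorem~\ref{thm:detect}, both sets are definable over $M$. Initial segments of rankings are rankings, so $F$ consists of all $a$ that lie in the ill-founded part of some ranking in $\mathcal R(M)$. The claim now shows that
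\[
J=\{a\mid(a,a)\in E\}\setminus F
\]
is equal to $\{a\in I\mid(a,a)\in E\}$, and that $\{b\mid(b,a)\in E\}=I^{|a|}\subseteq J$ for all $a\in J$. Hence $J=I^{<\xi}$ for some $\xi$.

For $a,b\in I^\xi=\Gamma(J)$, we have $|b|\leq|a|$ if and only if $a\notin J$ or $(b,a)\in E$. This ranking of $I^\xi$ is thus definable over $M$. Since $M$ is an outer model of itself, the ranking belongs to $\mathcal R(M)$, and so $\Gamma(J)\subseteq J$. We conclude that $I=J$, and this set is definable over $M$.
\end{proof}

We obtain the implication from \eqref{main3} to \eqref{main1} in Theorem~\ref{thm:main}:

\begin{corollary}\label{cor:lower}
If $M$ is a weakly omniscient ctm of height $\alpha$, then every subset of $L_\alpha$ that is definable over $L_{\alpha^\dagger}$ is definable over $M$. In particular, $\alpha$ is $\Hyp$-inaccessible.
\end{corollary}

\begin{proof}
Let $\pi$ be the surjection from Fact~\ref{fact:BGM}. The relations $\pi(a)\in\pi(b)$, $\pi(a)=\pi(b)$ and $\pi(a)=b$ on $L_\alpha$ are $\Sigma_1$ over $L_{\alpha^\dagger}$, hence inductive, and hence definable over $M$. So $M$ interprets $L_{\alpha^\dagger}$ together with the inclusion of $L_\alpha$ into it. This gives the first statement, and the second follows from Replacement in $M$.
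\end{proof}

It follows that no first-order large cardinal axiom can replace the hypothesis of Theorem~\ref{thm:Stanley}.

\begin{corollary}
If a recursive extension $T$ of $\ZFC$ has a transitive model, then no transitive model of $T$ of least height is weakly omniscient.
\end{corollary}

\begin{proof}
The least height is countable. Let $M\models T$ be a weakly omniscient ctm of height $\alpha$. Let $\psi_\beta$ be the canonical infinitary sentence stating that $T$ holds and the ordinals have order type $\beta$. Since $M\models\psi_\alpha$, there is no proof of $\neg\psi_\alpha$ in $L_{\alpha^\dagger}$. Apply reflection in $M$ to the above interpretation of $L_{\alpha^\dagger}$, and collapse a sufficiently elementary set-sized substructure. This yields an admissible $\eta<\alpha$ and $\beta<\eta$ such that $L_\eta$ contains no proof of $\neg\psi_\beta$. By Barwise's completeness theorem, $T$ has a transitive model of height $\beta$.
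\end{proof}

\section{Constructing omniscient models}\label{sec:upper}

In this section, we prove that \eqref{main1} implies \eqref{main2} in Theorem~\ref{thm:main}. As \eqref{main2} trivially implies \eqref{main3}, this will complete the proof. Fix a countable $\Hyp$-inaccessible ordinal $\alpha$ and set $W=L_\alpha$. Also fix a countable $H\prec H_{\omega_1}$ with $W\in H$. Then $H$ is a transitive model of $\ZFC^-$ in which $W$ is countable. The statement $\varphi\in\Sat_\infty(N)$ is $\Sigma^1_1$ in codes for $N$ and $\varphi$, so it is absolute to every generic extension of $H$ in which $N$ is countable.

\subsection{The forcing}

Work in $W$. Let $\mathbb C=2^{<\omega}$ be Cohen forcing and let $\Omega=\mathcal P(\mathbb C)$. For $i<\alpha$, set $\lambda_i=\aleph_{\omega\cdot i+2}$ and let $Q_i=\Omega^{<\lambda_i}$, ordered by end-extension. This is a presentation of $\Add(\lambda_i,1)$. Let $\mathbb T_j$ be the Easton support product of the $Q_i$ with $j\leq i<\alpha$, and let
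\[
\mathbb P=\mathbb C\times\mathbb T_0\times\mathbb T_0.
\]
The part $\mathbb P\res i$ of $\mathbb P$ that consists of $\mathbb C$ and the coordinates below $i$ has size at most $\aleph_{\omega\cdot i+1}<\lambda_i$.

Now let $P\in W$ be a partial order, and let $(g,t)$ be $P\times\mathbb T_j$-generic. We write $W[g,t]$ for the extension $\bigcup_{k<\alpha}L_\alpha[g,t\res k]$. Define $S$ to be the set of all $\langle P,p,\tau,j\rangle\in W$ such that $P$ is a partial order, $p\in P$, $\tau$ is a $P$-name, $j<\alpha$ and
\begin{equation}\label{eq:S}
H\models\quad(p,1)\Vdash_{P\times\mathbb T_j}\tau^{\dot g}\in\Sat_\infty(W[\dot g,\dot t]).
\end{equation}
Note that $S\in H$.

\begin{lemma}\label{lem:S}
$(W,S)\models\ZFC$.
\end{lemma}

\begin{proof}
We claim that \eqref{eq:S} holds if and only if the same forcing statement holds in some countable, possibly ill-founded, model $H'$ of $\ZFC^-$ whose well-founded part has $W$ as an element. One direction is trivial. For the other, fix such an $H'$ and a condition $q\leq(p,1)$. Choose a filter $(g,t)$ containing $q$ that is generic over both $H$ and $H'$. Then $H'[g,t]$ contains an object $N$ that it regards as an outer model of $W[g,t]$ satisfying $\tau^g$. The rank function of $H'[g,t]$ maps $N$ into $\alpha$, so $N$ is well-founded. The sentence $\tau^g$ is also well-founded, so its truth in $N$ is evaluated correctly. Hence $\tau^g\in\Sat_\infty(W[g,t])$, and by absoluteness this holds in $H[g,t]$. Thus no $q\leq(p,1)$ forces the opposite over $H$, which proves \eqref{eq:S}.

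The existence of $H'$ is a $\Sigma^1_1$-statement over $W$. It quantifies over a binary relation on $W$, the satisfaction relation of the resulting structure, and an isomorphism of $W$ with a transitive set of that structure. By Fact~\ref{fact:BGM}, $S$ is definable over $L_{\alpha^\dagger}$, and Lemma~\ref{lem:amenable} applies.
\end{proof}

Let $G$ be $\mathbb P$-generic over $H$ and let $K=W[G]$. Then $G$ is generic over $(W,S)$. By the standard analysis of Easton products (see \cite[Chapter 15]{Jech}), $(K,S,G)\models\ZFC$, the model $K$ satisfies $\GCH$ and has the same cofinalities as $W$, and every subset of $\lambda_i$ in $K$ lies in $W[G\res(i+1)]$. We write $G=(r,c,c')$, where $r\subseteq\mathbb C$ is a filter, and $c=\langle c_i\mid i<\alpha\rangle$ and $c'=\langle c_i'\mid i<\alpha\rangle$ consist of functions from $\lambda_i$ to $\Omega$. Define
\[
d_i=\{\xi<\lambda_i\mid c_i'(\xi)\cap r\neq\emptyset\}.
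\]
The next lemma is an instance of Laver's technique of term forcing.

\begin{lemma}\label{lem:term}
The set $d_i$ is generic over $W[c_i][r]$ for the forcing $\Add(\lambda_i,1)$ of this model.
\end{lemma}

\begin{proof}
For $q\in Q_i$, let $q[r]$ be the binary sequence of the same length that takes value $1$ at $\xi$ if and only if $q(\xi)\cap r\neq\emptyset$. Let $s\in W[c_i][r]$ be a binary sequence of length less than $\lambda_i$, with $\mathbb C$-name $\dot s\in W[c_i]$. Setting $q(\xi)=\{p\in\mathbb C\mid p\Vdash\dot s(\xi)=1\}$ for $\xi$ below the length of $s$ defines a sequence with $q[r]=s$, and $q\in Q_i$ because $Q_i$ is ${<}\lambda_i$-closed in $W$. If $s$ extends $q_0[r]$, then we may replace an initial segment of $q$ by $q_0$. So for every dense $D\subseteq2^{<\lambda_i}$ in $W[c_i][r]$, the set $\{q\in Q_i\mid q[r]\in D\}$ is a dense set in $W[c_i][r]$. It is met by $c_i'$.
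\end{proof}

\subsection{The model}

Our model will contain $r$ and all $c_i$, and it will contain $d_i$ for the indices $i$ in a class $A$. This class will code both $S$ and the model itself. Let $e:\alpha\to W$ be the canonical enumeration of $W$. Let $\ulcorner j,\xi\urcorner$ denote G\"odel pairing, so that $j,\xi\leq\ulcorner j,\xi\urcorner$. We define $A\subseteq\alpha$ and sets $x_j\subseteq W$ for $j<\alpha$ by the following simultaneous recursion:
\begin{gather*}
x_j=(\{0\}\times r)\cup(\{1\}\times\{\langle i,\xi,c_i(\xi)\rangle\mid i<j,\ \xi<\lambda_i\})\cup(\{2\}\times\{\langle i,\xi\rangle\mid i\in A\cap j,\ \xi\in d_i\}),\\
\ulcorner j,\xi\urcorner\in A\quad\Longleftrightarrow\quad e(\xi)\in(\{0\}\times S)\cup(\{1\}\times x_j).
\end{gather*}
This is legitimate, since $x_j$ depends only on $G$ and $A\cap j$. The class $B=\bigcup_jx_j$ is definable over $(K,S,G)$. Hence
\[
M=L_\alpha[B]=\bigcup_{j<\alpha}L_\alpha[x_j]
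\]
is a model of $\ZFC$ between $W$ and $K$. It follows that $M$ satisfies $\GCH$ and has the same cofinalities as $W$.

The set $x_j$ determines $r$, $A\cap j$ and all earlier $x_{j'}$. Moreover, $S\cap e[k]\in W$ for every $k<\alpha$, and the recursion consults $d_i$ only when $i\in A$. We therefore have the following locality property.

\begin{enumerate}[label=(L)]
\item\label{local} Let $j\leq k<\alpha$. Suppose that an outer model of $W$ contains $x_j$, $c\res[j,k)$, and a sequence $\langle d_i^*\mid j\leq i<k\rangle$ with $d_i^*=d_i$ whenever $i\in A$. Then it contains $x_k$.
\end{enumerate}

To decode $A$, we use Hamkins's result \cite[Lemma 13]{Hamkins} that an extension $N\subseteq N'$ by a Cohen real followed by a countably closed forcing has the \emph{$\omega_1$-approximation property}. That is, if $Y\in N'$ is a set of ordinals and $Y\cap a\in N$ for every $a$ that is countable in $N$, then $Y\in N$.

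\begin{lemma}\label{lem:decode}
The following statements are equivalent for every $i<\alpha$:
\begin{enumerate}
\item $i\notin A$.
\item In $M$, every unbounded $X\subseteq\lambda_i$ has an unbounded subset $Y$ such that $Y\cap\gamma\in L$ for all $\gamma<\lambda_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=(c\res i,c'\res i)$. Set $Z=W[c_i][r]$ if $i\notin A$, and $Z=W[c_i][r][d_i]$ if $i\in A$. Then $h$ is generic over $Z$ for a forcing of size less than $\lambda_i$.

\begin{claim*}
Every subset $Y$ of $\lambda_i$ in $M$ is an element of $Z[h]$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Choose $k>i$ with $Y\in L_\alpha[x_k]$, and let $u$ be the part of $(c,c')$ with indices strictly between $i$ and $k$. Then $u$ is generic over $W[G\res(i+1)]$, and this model includes $Z[h]$ and contains $Y$. By \ref{local} with $j=0$, we have $x_k\in Z[h][u]$. So $Y=\sigma^u$ for a name $\sigma\in Z[h]$. Some $q\in u$ forces $\sigma=\check Y$ over $W[G\res(i+1)]$, and hence $Y=\{\xi\mid q\Vdash\check\xi\in\sigma\}\in Z[h]$.
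\end{proof}

First, assume that $i\notin A$, and let $X\in M$ be unbounded in $\lambda_i$. By the claim, $X$ lies in an extension of $W[c_i]$ by a forcing of size less than $\lambda_i$. Hence a single condition in the generic filter forces unboundedly many ordinals into $X$. This gives an unbounded $Y\subseteq X$ in $W[c_i]\subseteq M$. By the closure of $Q_i$, all proper initial segments of $Y$ are in $W$.

Now assume that $i\in A$. Then $d_i\in M$ is unbounded in $\lambda_i$. Suppose that $Y\in M$ is an unbounded subset of $d_i$ whose proper initial segments are in $W$. By the claim, $Y$ has a name in $Z$. For each $\gamma<\lambda_i$, some condition in $h$ decides the value of $Y\cap\gamma$. One condition does so for unboundedly many $\gamma$, and therefore $Y\in Z$. By Lemma~\ref{lem:term}, the extension $W[c_i]\subseteq Z$ has the $\omega_1$-approximation property. Countable subsets of $\lambda_i$ are bounded, so $Y\in W[c_i]$. But by genericity, $d_i$ has no unbounded subset in $W[c_i][r]$, a contradiction.
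\end{proof}

It follows that $A$ is definable over $M$ without parameters, and so are $S$, the map $j\mapsto x_j$ and $B$. In particular, $M\models V=\HOD$.

\subsection{The outer model theory}

We now show that the choice of $A$ above a given index has no influence on the satisfiability of sentences that appear before that index.

\begin{lemma}\label{lem:sandwich}
Let $j<\alpha$, let $P\in W$ be a partial order, and let $g$ be $P$-generic over $W$ with $W[g]=L_\alpha[x_j]$. If $\tau\in W$ is a $P$-name such that $\varphi=\tau^g$ is a sentence, then
\[
\varphi\in\Sat_\infty(M)\quad\Longleftrightarrow\quad\exists p\in g\ \ \langle P,p,\tau,j\rangle\in S.
\]
\end{lemma}

\begin{proof}
By \ref{local}, we have $x_j\in W[G\res j]$ and therefore $g\in W[G\res j]$.

\begin{claim*}
The filter $g$ is $P$-generic over $H$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Fix a $\mathbb P\res j$-name $\sigma\in W$ for $g$ and $s_0\in G\res j$ forcing over $W$ that $\sigma$ is $P$-generic over $W$. Let $D\in H$ be dense in $P$ and let $s\leq s_0$. The set $\{p\in P\mid s\Vdash\check p\notin\sigma\}$ is an element of $W$, so it cannot be dense. Hence some $p\in D$ lies outside this set, and an extension of $s$ forces $\check p\in\sigma$. Thus the conditions that force some element of $D$ into $\sigma$ form a set in $H$ that is dense below $s_0$. This set is met by $G\res j$.
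\end{proof}

The pair $(c\res[j,\alpha),c'\res[j,\alpha))$ is $\mathbb T_j\times\mathbb T_j$-generic over $H[G\res j]$, and hence over $H[g]$. In particular, $t=c\res[j,\alpha)$ is $\mathbb T_j$-generic over $H[g]$. The pairs of conditions with equal supports and equal lengths in each coordinate are dense in $\mathbb T_j\times\mathbb T_j$. A bijection between $\Omega\times\Omega$ and $\Omega$ in $W$ identifies this dense class with $\mathbb T_j$. So the pair is converted, coordinate by coordinate, into a single filter $t^*$ that is $\mathbb T_j$-generic over $H[g]$. We have
\begin{equation}\label{eq:sandwich}
W[g,t]\subseteq M\subseteq W[g,t^*].
\end{equation}
The first inclusion holds because $g$ and all initial segments of $c$ are in $M$. The second follows from \ref{local}, since $x_j\in W[g]$ and each $d_i$ with $i\geq j$ is computed from $r$ and $c_i'$. By \eqref{eq:sandwich},
\[
\varphi\in\Sat_\infty(W[g,t^*])\quad\Longrightarrow\quad\varphi\in\Sat_\infty(M)\quad\Longrightarrow\quad\varphi\in\Sat_\infty(W[g,t]).
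\]

Any two conditions of $\mathbb T_j$ can be made compatible by an automorphism that permutes the values in $\Omega$ according to a family of permutations in $W$. Such automorphisms do not change the model $W[g,\dot t]$. Hence, over $H[g]$, the trivial condition of $\mathbb T_j$ decides the statement $\varphi\in\Sat_\infty(W[g,\dot t])$. By absoluteness, the three displayed statements are therefore equivalent, and they hold if and only if the decision is positive. By the product lemma, this is the case if and only if \eqref{eq:S} holds for some $p\in g$.
\end{proof}

Every sentence $\varphi\in M$ lies in some $L_\alpha[x_j]$. This model is intermediate between $W$ and $W[G\res j]$, so it is a set-generic extension of $W$ by \cite[Lemma 15.43]{Jech}. Lemma~\ref{lem:sandwich} now shows that $\varphi\in\Sat_\infty(M)$ if and only if the following holds in $M$:
\begin{quote}
There are $\langle P,p,\tau,j\rangle\in S$ and a filter $g\subseteq P$ that is generic over $L$ such that $p\in g$, $L[g]=L[x_j]$ and $\varphi=\tau^g$.
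\end{quote}
This is a first-order definition without parameters. Hence $M$ is omniscient, and the proof of Theorem~\ref{thm:main} is complete.

\section{Set forcing}\label{sec:forcing}

We turn to Theorem~\ref{thm:forcing}. The difficulty is that a filter that is generic over $M$ need not be generic over $\Hyp(M)$, where the outer model theory is naturally defined. We therefore build outer models directly, using Makkai's method of consistency properties (see \cite{Keisler}).

Fix a ctm $M$ of height $\alpha$ and $*\in\{\omega,\infty\}$. We use constants $\bar a$ for $a\in M$ and further constants $w_n$ for $n<\omega$. Let $\mathcal L$ be the set of sentences in $M$ that are built using $\neg$, $\bigwedge$ and $\exists$ and mention only finitely many $w_n$, where conjunctions are finite if $*=\omega$. By a \emph{realization} of a finite $s\subseteq\mathcal L$, we mean an outer model of $M$ together with an interpretation of the $w_n$ that makes $s$ true. Let $\mathcal S$ be the set of all finite $s\subseteq\mathcal L$ that have a realization. Then $\mathcal S$ and $\Sat_*(M)$ are definable from each other over $M$ without parameters.

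\begin{definition}\label{def:cp}
A set $\mathcal C$ of finite subsets of $\mathcal L$ is a \emph{consistency property} if the following statements hold for all $s\in\mathcal C$ and all constants $u,u'$:
\begin{enumerate}
\item\label{cp1} $s$ includes no set of one of the following forms: $\{\theta,\neg\theta\}$; $\{\bigwedge\Phi,\neg\theta\}$ with $\theta\in\Phi$; $\{\theta(u),\neg\exists x\,\theta(x)\}$; $\{\neg u=u\}$; $\{u=u',\theta(u),\neg\theta(u')\}$; $\{\neg\bar b\in\bar a\}$ with $b\in a$; $\{\neg\theta\}$ with $\theta$ an axiom of $\ZFC$.
\item\label{cp2} Each of the following sets $\Theta$ has an element $\psi$ with $s\cup\{\psi\}\in\mathcal C$:
\begin{enumerate}
\item $\{\theta,\neg\theta\}$, for $\theta\in\mathcal L$.
\item $\{\neg\theta\mid\theta\in\Phi\}$, if $\neg\bigwedge\Phi$ is in $s$.
\item $\{\theta(w_n)\mid n<\omega\}$, if $\exists x\,\theta(x)$ is in $s$.
\item\label{cpd} $\{u=\bar b\mid b\in a\}$, if $u\in\bar a$ is in $s$.
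\item\label{cpe} $\{\text{``$u$ has rank $\bar\xi$''}\mid\xi<\alpha\}$.
\end{enumerate}
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:Henkin}
The set $\mathcal S$ is a consistency property. If $\mathcal C$ is a consistency property and $s\in\mathcal C$, then $s$ has a realization in which every true sentence of $\mathcal L$ belongs to an element of $\mathcal C$. In particular, $\mathcal S$ is the largest consistency property.
\end{lemma}

\begin{proof}
Every realization of $s$ satisfies an element of each relevant $\Theta$, possibly after reinterpreting one $w_n$ that does not occur in $s$. This gives the first statement.

For the second, use the countability of $M$ to build an increasing chain in $\mathcal C$ that starts with $s$ and eventually meets each requirement in \eqref{cp2} that arises along the way. Let $\Delta$ be its union. The usual induction on formulas shows that the term model of $\Delta$ satisfies exactly the sentences in $\Delta$, so it is a model of $\ZFC$. By \eqref{cp1} and \eqref{cpd}, the members of $\bar a$ are exactly the $\bar b$ with $b\in a$. So the constants $\bar a$ form a transitive copy of $M$. By \eqref{cpe}, all ranks lie in this copy. Hence the term model is well-founded, and its transitive collapse is an outer model of $M$.
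\end{proof}

\begin{corollary}\label{cor:lightface}
If $\Sat_*(M)$ is definable over $M$ with parameters, then it is definable over $M$ without parameters.
\end{corollary}

\begin{proof}
Suppose that $\mathcal S$ is defined by $\vartheta(\cdot,b)$. All quantifiers in Definition~\ref{def:cp} range over $M$. By Lemma~\ref{lem:Henkin}, we have $s\in\mathcal S$ if and only if there is $b'\in M$ such that $\vartheta(\cdot,b')$ defines a consistency property containing $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forcing}]
Assume that $\mathcal S$ is definable over $M$. Let $\mathbb B$ be a complete Boolean algebra of $M$, and let $g\subseteq\mathbb B$ be a generic ultrafilter over $M$. By a theorem of Laver \cite{Laver} and Woodin, $M$ is definable over $M[g]$. By Corollary~\ref{cor:lightface}, it suffices to define $\Sat_*(M[g])$ over $(M[g],M)$ with parameters.

We first represent each sentence $\varphi$ of $M[g]$ by a formula $\theta(v)\in M$ and a name $\tau\in M$, in such a way that $\varphi$ is equivalent to $\theta(\tau^g)$ in all outer models of $M[g]$. If $*=\omega$, let $\tau$ name the tuple of parameters of $\varphi$. If $*=\infty$, we use bounded truth definitions, assuming that formulas are coded so that proper subformulas have smaller rank. By recursion on $\rho<\alpha$, let $\mathrm{Tr}_\rho(y,z)\in M$ be the disjunction, over all $\eta<\rho$, of the statement that $y$ has rank $\bar\eta$ and satisfies the Tarski clause for truth under the assignment $z$, with the truth of its immediate subformulas expressed by $\mathrm{Tr}_\eta$. In every outer model, $\mathrm{Tr}_\rho$ defines satisfaction for formulas of rank less than $\rho$. So we may take $\tau^g=\varphi$ and $\theta(v)=\mathrm{Tr}_\rho(v,\emptyset)$ for any $\rho$ above the rank of $\varphi$. In both cases, the class of pairs $(\theta,\tau)$ obtained from $\varphi$ in this way is uniformly definable over $(M[g],M)$ from $\varphi$ and $g$.

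Fix such a pair. Let $\mathcal D$ be the set of dense subsets of $\mathbb B\setminus\{0\}$ in $M$, and let $\chi\in\mathcal L$ be the sentence
\[
\text{``$w_0$ is an ultrafilter on $\bar{\mathbb B}$ that meets every element of $\bar{\mathcal D}$, and $\theta(\bar\tau^{w_0})$ holds''.}
\]
For finite $s\subseteq\mathcal L$ with $\chi\in s$, define
\[
\|s\|=\inf\{b\in\mathbb B\mid s\cup\{\neg\bar b\in w_0\}\notin\mathcal S\}.
\]
The displayed set is in $M$ by Separation, and the map $s\mapsto\|s\|$ is definable over $M$. In every realization of $s$, the ultrafilter $w_0$ is generic over $M$ and includes this set, so it contains $\|s\|$. Therefore
\begin{equation}\label{eq:norm}
\|s\|\leq b\quad\Longleftrightarrow\quad b\in w_0\text{ holds in every realization of }s.
\end{equation}
In particular, $\|s\|\neq0$ implies $s\in\mathcal S$.

\begin{claim*}
The set $\mathcal C=\{s\mid\chi\in s,\ \|s\|\in g\}$ is a consistency property.
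\end{claim*}

\begin{proof}[Proof of the Claim]
Clause \eqref{cp1} of Definition~\ref{def:cp} holds because $\mathcal C\subseteq\mathcal S$. Let $s\in\mathcal C$ and let $\Theta$ be as in clause \eqref{cp2}. Since $\Theta$ is definable over $M$, the set $\{\|s\cup\{\psi\}\|\mid\psi\in\Theta\}$ is in $M$. Let $b$ be its supremum. Every realization of $s$ satisfies some $\psi\in\Theta$, possibly after reinterpreting a constant that does not occur in $s$ and hence differs from $w_0$. So $b\in w_0$ holds in every realization of $s$. By \eqref{eq:norm}, we have $\|s\|\leq b$ and thus $b\in g$. Genericity now yields $\psi\in\Theta$ with $\|s\cup\{\psi\}\|\in g$.
\end{proof}

We finish by showing that
\[
\varphi\in\Sat_*(M[g])\quad\Longleftrightarrow\quad\|\{\chi\}\|\in g,
\]
which gives the required definition. If $\varphi$ holds in an outer model of $M[g]$, then interpreting $w_0$ as $g$ produces a realization of $\{\chi\}$, and so $\|\{\chi\}\|\in g$.

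Conversely, assume that $\{\chi\}\in\mathcal C$. Let $N$ be the realization provided by Lemma~\ref{lem:Henkin}, and let $g'$ be its interpretation of $w_0$. If $b\in g'$, then the sentence $\bar b\in w_0$ belongs to some $s\in\mathcal C$, so $\|s\|\leq b$ and $b\in g$. As both $g'$ and $g$ are ultrafilters, they are equal. Hence $N$ is an outer model of $M[g]$. It satisfies $\theta(\tau^g)$, and therefore $\varphi$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:forcing} does not extend to tame class forcing. By Jensen's coding theorem \cite{BJW}, every ctm of height $\alpha$ has a tame class-generic extension of the form $L_\alpha[z]$ for a real $z$. If such a model were weakly omniscient, then the proof of Proposition~\ref{prop:easy}, relativized to $z$, would allow it to define its own satisfaction relation.
\end{remark}

\section{Open questions}

By Theorem~\ref{thm:main}, omniscient and weakly omniscient models occur at the same heights. Our arguments do not show that the two notions agree for individual models.

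\begin{question}
Is every weakly omniscient ctm omniscient?
\end{question}

Theorem~\ref{thm:forcing} transfers omniscience upwards. Its converse would make omniscience an invariant of the set-generic multiverse.

\begin{question}
If a set-generic extension of a ctm $M$ is omniscient, must $M$ be omniscient?
\end{question}

Finally, Theorem~\ref{thm:main} determines when $L_\alpha$ has an omniscient outer model, and it is natural to ask the same for other models.

\begin{question}
Which countable transitive models of $\ZFC$ have an omniscient outer model?
\end{question}

\end{document}
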